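\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak B}
\newcommand{\bld}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\nerve}{\mathrm N}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\sCat}{\mathit{sCat}}
\newcommand{\Op}{\mathit{Op}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
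\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\alg}[2]{{#1}\text{-}{#2}}
\newcommand{\cab}[1]{\langle #1\rangle}

\title{Higher braided injections and iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $1\leq n\leq\infty$ the homotopy theory of $E_n$ spaces is equivalent to that of the strictly commutative monoids in a category of diagram spaces. For $n=2$ the diagrams are indexed by the braided injections of Schlichtkrull and Solberg, and we strengthen their rectification theorem to a chain of Quillen equivalences. For $2<n<\infty$ the index category is built from simplicial analogues of the braid groups, which we construct using nonpositively curved cube complexes. We also prove that commutative monoids in diagrams of categories model braided monoidal categories.
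\end{abstract}

\maketitle

\section{Introduction}
A connected commutative monoid in spaces is weakly equivalent to a product of Eilenberg--Mac Lane spaces, so very few iterated loop spaces admit a strictly commutative multiplication. This changes when spaces are replaced by diagrams of spaces. Let $\cS$ be the category of simplicial sets and $\cI$ the category of finite sets and injections. Sagave and Schlichtkrull \cite{SaS} proved that the commutative monoids for the convolution product on $\cS^{\cI}$ form a model category which is Quillen equivalent to that of $E_\infty$ spaces.

To treat $E_2$ spaces, Schlichtkrull and Solberg \cite{SS} introduced the category $\B$ of braided injections. Their main results \cite[Theorems~1.1 and~1.2]{SS} state that $E_2$ algebras in $\cS^{\B}$ and in $\cS$ have equivalent homotopy categories, that each $E_2$ algebra in $\cS^{\B}$ is naturally equivalent to a commutative monoid, and that the same holds for braided monoidal categories. These equivalences pass through algebras which are not commutative. They exhibit the homotopy category of $E_2$ spaces as a retract of that of the commutative monoids, but they do not show that commutative models are unique, nor do they identify the maps between such models. Whether monoids and commutative monoids in $\cS^{\B}$ carry model structures is left open in \cite[Remark~3.14]{SS}.

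We settle these questions and extend the answer to $E_n$ spaces for all $n$. The setting is that of a \emph{group operad} $\sG$, that is, a sequence of groups $G_k$ with homomorphisms $G_k\to\Sigma_k$ and with block sums and cabling operations like those of the braid groups. We allow the groups to be simplicial. In Section~\ref{sec:injections} we associate to $\sG$ a simplicial monoidal category $\cK$ with objects $\bld 0,\bld 1,\bld 2,\dots$, in which a morphism $\bld m\to\bld n$ consists of an order preserving injection and an element of $G_m$. The group $G_k$ acts on the convolution powers $X^{\boxtimes k}$ of a $\cK$-space, and a monoid $A$ is \emph{commutative} if each multiplication $A^{\boxtimes k}\to A$ is strictly $G_k$-invariant. Thus commutativity is a property of the monoid. For the symmetric groups and the braid groups one recovers $\cI$ and $\B$ with their usual notions of commutativity. We write $\cC(\cS^{\cK})$ for the category of commutative monoids and $D\sG$ for the classifying operad of $\sG$. A map of $\cK$-spaces is a \emph{$\cK$-equivalence} if it induces a weak equivalence of homotopy colimits.

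A functor between categories with weak equivalences is called a \emph{homotopy equivalence} if it is invertible up to chains of natural weak equivalences, see Appendix~\ref{app}. Such a functor induces an equivalence of homotopy categories and of the associated $\infty$-categories. Our main result follows from Theorems~\ref{thm:spaces}, \ref{thm:model} and~\ref{thm:realization}.

\begin{theorem}\label{thm:main-1}
For each $1\leq n\leq\infty$ there is a simplicial group operad $\sG$, with index category $\B_n$, such that $D\sG$ is an $E_n$ operad and the homotopy colimit
\[
(-)_{h\B_n}\colon \cC(\cS^{\B_n})\to \alg{D\sG}{\cS}
\]
is a homotopy equivalence. Here $\B_2=\B$ and $\B_\infty=\cI$. For $n\geq2$ the category $\cC(\cS^{\B_n})$ has a positive model structure with the $\B_n$-equivalences as weak equivalences, and it is related to the category of $E_n$ spaces by a chain of Quillen equivalences.
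\end{theorem}

In particular, every $n$-fold loop space is represented by a strictly commutative monoid. The representative is unique up to equivalences of commutative monoids, and the derived mapping spaces between representatives are the spaces of $E_n$ maps. For $2<n<\infty$ the groups $G_k$ come from an inductive resolution, and we do not have a small presentation of them. They cannot be chosen discrete, since the second space of an $E_n$ operad has the homotopy type of $S^{n-1}$.

For discrete group operads there is a version for small categories, which we prove as Theorem~\ref{thm:categories}. In the braided case it says the following.

\begin{theorem}\label{thm:main-2}
The Grothendieck construction and the rectification functor $\Phi$ of \cite{SS} are inverse homotopy equivalences between the category $\cC(\Cat^{\B})$ of commutative $\B$-category monoids and the category $\alg{\Br}{\Cat}$ of braided strict monoidal categories.
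\end{theorem}

The case $n=\infty$ of Theorem~\ref{thm:main-1} is essentially contained in \cite{SaS}. Also in the symmetric setting, Kodjabachev and Sagave \cite{KS} treat $E_\infty$ quasi-categories, and Lenz \cite{Lenz} proves that Schwede's variant of $\Phi$ is a homotopy equivalence from permutative to parsummable categories, with respect to equivalences of categories. Fiedorowicz, Stelzer and Vogt \cite{FSV,FSV2} model all $E_n$ spaces by the $n$-fold monoidal categories of \cite{BFSV}, which have $n$ products related by interchange maps. We recall that index categories of this $n$-fold monoidal kind are studied in Solberg's thesis \cite{Sol}. We have not had access to that text, and we make no claims about those index categories. Group operads are due to Wahl \cite{Wahl} and Zhang \cite{Zhang}, and are called action operads in \cite{CG}. Zhang shows that suitable aspherical operads are determined by discrete group operads. Theorem~\ref{thm:realization} is a counterpart of this without asphericity.

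There are three main steps in the proofs. First we extend the construction $\Phi$ so that its objects can be taken from any commutative $\cK$-set monoid. Taking as objects the elements of a given monoid $A$, together with a partition of their level into blocks, we connect $A$ to its rectification through commutative monoids. Next we show that the homotopy colimit of a $\cK$-set is a $1$-type. With a second choice of objects this produces a fibrant replacement functor on commutative monoids, and the model structure follows with no analysis of pushouts. Finally we show that freely attaching $1$-cells to the associative operad gives nonpositively curved cube complexes. Resolving an $E_n$ operad by such operads and taking fundamental groupoids, we obtain the required simplicial groups.

\subsection{Organization}
Section~\ref{sec:injections} defines the index categories, and Section~\ref{sec:K-spaces} develops the homotopy theory of their diagrams. Theorem~\ref{thm:main-2} is proved in Section~\ref{sec:K-categories}. In Section~\ref{sec:monoids} we deduce the version for spaces and construct the model structures. Section~\ref{sec:En} realizes the $E_n$ operads by simplicial group operads and completes the proof of Theorem~\ref{thm:main-1}. Appendix~\ref{app} contains the general facts about categories of algebras that we use.

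\section{The category of $\sG$-injections}\label{sec:injections}
In this section we extend the algebraic description of $\B$ in \cite[Section~2]{SS} to an arbitrary group operad. Let $\sA$ be the associative operad. We have $\sA(k)=\Sigma_k$, and $\sigma$ stands for the operation $x_{\sigma^{-1}(1)}\cdots x_{\sigma^{-1}(k)}$.

\begin{definition}
A \emph{group operad} is an operad $\sG$ in groupoids whose operad of objects is $\sA$ and for which $\sG(0)$ is the terminal groupoid. A map of group operads is an operad map which is the identity on objects. We call $\sG$ \emph{connected} if each $\sG(k)$ is connected.
\end{definition}

The quotient $G_k=\sG(k)/\Sigma_k$ is a group. Each $g\in G_k$ has a unique representative of the form $1_k\to\bar g$, and $g\mapsto\bar g$ is a homomorphism to $\Sigma_k$. These homomorphisms are all surjective if and only if $\sG$ is connected. Operad composition defines block sums $g\sqcup h=\gamma(\id;g,h)$ and cablings
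\[
g\cab{m_1,\dots,m_k}=\gamma(g;\id,\dots,\id)\in G_{m_1+\dots+m_k},\qquad m_i\geq0 .
\]
Every operad composite is a product of a cabling and a block sum. Hence a $\sG$-algebra in $\Cat$ amounts to a strict monoidal category with natural isomorphisms
\[
g_*\colon a_1\otimes\dots\otimes a_k\to a_{\bar g^{-1}(1)}\otimes\dots\otimes a_{\bar g^{-1}(k)},\qquad g\in G_k,
\]
subject to the following conditions.
\begin{enumerate}
\item[(G1)] $(hg)_*=h_*g_*$.
\item[(G2)] $(g\sqcup h)_*=g_*\otimes h_*$.
\item[(G3)] $g\cab{m_1,\dots,m_k}_*$ equals $g_*$ evaluated at the products of the consecutive blocks of lengths $m_1,\dots,m_k$.
\end{enumerate}
The free $\sG$-algebra on one object is the groupoid $\cG$ with objects $\bld n=\{1,\dots,n\}$ for $n\geq0$ and automorphism groups $G_n$. Its product is $\sqcup$, and $g_*$ is given by cabling.

Let $\cM$ be the category of order preserving injections between the sets $\bld n$. For $\mu\in\cM(\bld m,\bld n)$ and $h\in G_n$, let $h|_\mu\in G_m$ be the cabling of $h$ by the characteristic function of $\mu(\bld m)$. Let ${}^h\mu\in\cM(\bld m,\bld n)$ be the morphism with image $\bar h\mu(\bld m)$.

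\begin{definition}
The category $\cK$ of \emph{$\sG$-injections} has objects $\bld n$ for $n\geq0$, morphism sets $\cK(\bld m,\bld n)=\cM(\bld m,\bld n)\times G_m$, and composition
\[
(\nu,h)\circ(\mu,g)=(\nu\circ{}^h\mu,\;h|_\mu\, g).
\]
\end{definition}

\begin{lemma}
This defines a category, and the $\sG$-algebra structure of $\cG$ extends to $\cK$ with $(\mu,g)\sqcup(\nu,h)=(\mu\sqcup\nu,g\sqcup h)$.
\end{lemma}
\begin{proof}
Conditions (G1) and (G3) for $\cG$ give
\[
(h'h)|_\mu=h'|_{{}^h\mu}\,h|_\mu,\qquad h|_{\mu\mu'}=(h|_\mu)|_{\mu'}.
\]
Comparing images, we get ${}^{h'h}\mu={}^{h'}({}^h\mu)$ and ${}^h(\mu\mu')={}^h\mu\circ{}^{h|_\mu}\mu'$. These four identities imply associativity. By (G2) we have $(h\sqcup h')|_{\mu\sqcup\mu'}=h|_\mu\sqcup h'|_{\mu'}$, so $\sqcup$ is a functor. It remains to see that the cablings are natural with respect to morphisms $\mu_i\in\cM(\bld m_i,\bld n_i)$. This is the identity $g\cab{n_1,\dots,n_k}|_{\mu_1\sqcup\dots\sqcup\mu_k}=g\cab{m_1,\dots,m_k}$, which is a case of (G3).
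\end{proof}

We regard $\cM$ and $\cG$ as subcategories, so that each morphism is uniquely a composite $\alpha=\mu g$. Its underlying injection is $\bar\alpha=\mu\bar g$. All morphisms of $\cK$ are monomorphisms, and $\bld0$ is initial. For $S\subseteq\bld n$ we write $\iota_S\colon|S|\to\bld n$ for the morphism of $\cM$ with image $S$. The inclusion of an initial segment is denoted simply by $\iota$.

\begin{example}\label{ex:classical}
The trivial groups, the braid groups and the symmetric groups give the operads $\sA$, $\Br$ and $\Sym$, whose nerves are $E_1$, $E_2$ and $E_\infty$ operads \cite[Sections~5 and~7]{SS}. The associated categories are $\cM$, $\B$ and $\cI$. For $\B$ this is \cite[Lemma~2.3]{SS} and the formula following it.
\end{example}

\section{The homotopy theory of $\cK$-spaces}\label{sec:K-spaces}
Let $\sCat$ be the category of simplicial objects in $\Cat$. We write $D\colon\sCat\to\cS$ for the diagonal of the degreewise nerve, and $\delta\colon\cS\to\sCat$ for the inclusion of the degreewise discrete objects. Both functors preserve products, and $D\delta$ is the identity. A map in $\sCat$ is a \emph{weak equivalence} if $D$ takes it to one. We shall often use that the diagonal of a degreewise weak equivalence of bisimplicial sets is a weak equivalence.

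A \emph{simplicial group operad} $\sG$ is a simplicial object $[p]\mapsto\sG_p$ in group operads. It is an operad in $\sCat$, so $D\sG$ is an operad in $\cS$. The image of $G_k\to\Sigma_k$ is the same in all simplicial degrees. Hence the $\sG_p$ are connected if and only if the spaces $D\sG(k)$ are, and we then call $\sG$ connected. The categories $\cK_p$ of $\sG_p$-injections form a simplicially enriched category $\cK$. We call $\sG$ \emph{discrete} if it is constant as a simplicial object.

\subsection{Diagrams and commutative monoids}
First let $\sG$ be discrete and let $X\colon\cK\to\Cat$ be a \emph{$\cK$-category}. We write $\alpha x$ for $X(\alpha)(x)$. The Grothendieck construction $\Gr X$ has objects $(\bld n,x)$ with $x\in\ob X(\bld n)$. A morphism $(\alpha,s)\colon(\bld m,x)\to(\bld n,y)$ consists of $\alpha\colon\bld m\to\bld n$ and $s\colon\alpha x\to y$. We view $\cK$-sets as $\cK$-categories with discrete values.

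A monoid for the convolution product $\boxtimes$ is a $\cK$-category $A$ with natural functors $A(\bld m)\times A(\bld n)\to A(\bld m\sqcup\bld n)$ which are associative and have a unit in $A(\bld0)$.

\begin{definition}
The monoid $A$ is \emph{commutative} if
\begin{equation}\label{eq:commutative}
g\cab{m_1,\dots,m_k}(x_1\cdots x_k)=x_{\bar g^{-1}(1)}\cdots x_{\bar g^{-1}(k)}
\end{equation}
for all $g\in G_k$ and all objects, or morphisms, $x_i$ of $A(\bld m_i)$.
\end{definition}

This says that $A^{\boxtimes k}\to A$ is invariant for the action of $G_k$ given by
\[
g[\alpha;x_1,\dots,x_k]=[\alpha\circ g\cab{m_1,\dots,m_k}^{-1};x_{\bar g^{-1}(1)},\dots,x_{\bar g^{-1}(k)}].
\]
The braid groups are generated by block sums of identities with the generator of $G_2$, so for $\sG=\Br$ this is the notion of commutativity used in \cite{SS}. If $A$ is a monoid, then $\Gr A$ is strict monoidal with $(\bld m,x)\otimes(\bld n,y)=(\bld m\sqcup\bld n,xy)$. If $A$ is commutative, then $\Gr A$ is a $\sG$-algebra with $g_*=(g\cab{m_1,\dots,m_k},\id)$. Indeed, these morphisms are defined and natural by \eqref{eq:commutative}, and they inherit (G1)--(G3) from $\cK$.

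For simplicial $\sG$ we apply these definitions in each degree. An object $X$ of $\sCat^{\cK}$ consists of $\cK_p$-categories $X_p$ with simplicial operators covering those of $\cK$, and $\Gr X$ is an object of $\sCat$. Taking the $X_p$ to be $\cK_p$-sets gives the category $\cS^{\cK}$ of \emph{$\cK$-spaces}, that is, of enriched functors $\cK\to\cS$. Categories of commutative monoids are denoted by $\cC(-)$.

The homotopy colimit of a $\cK$-space is $X_{h\cK}=D\Gr\delta X$. This is the diagonal of the bar construction
\begin{equation}\label{eq:bar}
[q]\mapsto\coprod_{n_0,\dots,n_q}\cK(\bld n_1,\bld n_0)\times\dots\times\cK(\bld n_q,\bld n_{q-1})\times X(\bld n_q),
\end{equation}
and it is a $D\sG$-algebra if $X$ is a commutative monoid. In each of our diagram categories, a \emph{$\cK$-equivalence} is a map inducing a weak equivalence of Grothendieck constructions. Thomason's weak equivalence \cite[Theorem~1.2]{Tho} is natural in the index category and the diagram. Applied degreewise, it gives a natural weak equivalence
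\begin{equation}\label{eq:Thomason}
(DX)_{h\cK}\to D\Gr X,\qquad X\in\sCat^{\cK}.
\end{equation}

\subsection{The positive model structure}
A map of $\cK$-spaces is a \emph{positive level equivalence} if it is a weak equivalence at each $\bld n$ with $n\geq1$. We call $X$ \emph{positively constant} if each vertex of $\cK(\bld m,\bld n)$ with $m\geq1$ induces a weak equivalence $X(\bld m)\to X(\bld n)$. The next argument follows the proof of \cite[Proposition~4.18]{SS}.

\begin{lemma}\label{lem:positive}
Positive level equivalences are $\cK$-equivalences. If $X$ is positively constant, then $X(\bld n)\to X_{h\cK}$ is a weak equivalence for $n\geq1$.
\end{lemma}
\begin{proof}
Let $\cK_+$ be the full subcategory of nonzero objects. In each simplicial degree it is contractible, by the natural morphisms $\bld n\to\bld n\sqcup\bld1\leftarrow\bld1$. The category $(\bld m\downarrow\cK_+)$ equals $\cK_+$ for $m=0$ and has an initial object otherwise. So $X_{h\cK_+}\to X_{h\cK}$ is a weak equivalence by cofinality \cite[Theorem~19.6.13]{Hir}, applied in each degree. This gives the first claim.

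Suppose that $X$ is positively constant, and consider the projection from the bar construction \eqref{eq:bar} over $\cK_+$ to that of the terminal diagram. In each degree $q$ it is a sum of product projections, and the simplicial operators induce weak equivalences on the fibres over vertices. Thus they give homotopy cartesian squares. By Puppe's theorem \cite{Pup} the square formed by the spaces of degree zero and the realizations is then homotopy cartesian. Hence $X(\bld n)$ is the homotopy fibre of $X_{h\cK_+}$ over the contractible space $D\cK_+$.
\end{proof}

\begin{proposition}\label{prop:positive}
The category $\cS^{\cK}$ has a combinatorial simplicial model structure, the \emph{positive model structure}, whose weak equivalences are the $\cK$-equivalences and whose cofibrations are generated by the maps $\cK(\bld n,-)\times(\partial\Delta^q\to\Delta^q)$ for $n\geq1$. An object is fibrant if and only if it is positively constant and its positive levels are Kan complexes.
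\end{proposition}
\begin{proof}
Evaluation at the positive levels creates a projective model structure with these generating cofibrations. It is combinatorial and simplicial, and it is left proper since cofibrations are levelwise injective. Form its left Bousfield localization \cite[Proposition~A.3.7.3]{Lur} at the maps $\cK(\bld n,-)\to\cK(\bld m,-)$ induced by vertices of $\cK(\bld m,\bld n)$ with $m\geq1$. The fibrant objects are then as stated.

The functor $(-)_{h\cK}$ preserves colimits and monomorphisms, takes positive level equivalences to weak equivalences, and takes each $\cK(\bld n,-)$ to a contractible space. It is therefore left Quillen on the localization, and it takes all local equivalences to weak equivalences. Conversely, a fibrant replacement of a $\cK$-equivalence is a $\cK$-equivalence between positively constant objects. By Lemma~\ref{lem:positive} it is a positive level equivalence, so the original map is a local equivalence.
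\end{proof}

\subsection{Homotopy colimits of $\cK$-sets}
In the rest of this section $\sG$ is discrete and connected. We write $\Pi$ for the fundamental groupoid of a category or a simplicial set.

\begin{proposition}\label{prop:one-type}
For every $\cK$-set $X$ the functor $\Gr X\to\Pi\Gr X$ is a weak equivalence.
\end{proposition}

The proof adapts the theory of supports used by Sagave and Schwede \cite{SaSchw} for $\cI$-sets. First note that every $\alpha=\mu g\colon\bld m\to\bld n$ has the form $h\iota$ with $h\in G_n$. Indeed, by connectedness there is $h'$ with ${}^{h'}\iota=\mu$, and we may take $h=h'\big((h'|_\iota)^{-1}g\sqcup\id\big)$. Let $G_\infty$ be the colimit of the groups $G_n$ along $g\mapsto g\sqcup\id$. It acts on the colimit $X(\infty)$ of the sets $X(\bld n)$ along the maps $\iota$.

\begin{lemma}\label{lem:stable}
A map $f\colon X\to Y$ of $\cK$-sets which induces a bijection $X(\infty)\to Y(\infty)$ is a $\cK$-equivalence.
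\end{lemma}
\begin{proof}
By Quillen's Theorem~A it suffices to show that $\cD=((\bld m,y)\downarrow\Gr f)$ is contractible for every $y\in Y(\bld m)$. Its objects are the pairs $(\alpha\colon\bld m\to\bld n,\,x\in X(\bld n))$ with $f(x)=\alpha y$. Choose $r$ and $x_0\in X(\bld m\sqcup\bld r)$ with $f(x_0)=\iota y$. Then $(\iota,x_0)$ is an object of $\cD$.

Let $\cD'$ be a full subcategory with finitely many objects. For $(\alpha,x)$ in $\cD'$, the elements $\iota x$ and $(\alpha\sqcup\id)x_0$ of $X(\bld n\sqcup\bld r)$ have the same image under $f$. After increasing $r$ we may assume that they are equal for all objects of $\cD'$. The morphisms
\[
(\alpha,x)\xrightarrow{\ \iota\ }(\iota\alpha,\iota x)\xleftarrow{\alpha\sqcup\id}(\iota,x_0)
\]
are natural when the middle term is made a functor by $\beta\mapsto\beta\sqcup\id_{\bld r}$. So $\cD'\to\cD$ is null homotopic. Every finite subcomplex of $\nerve\cD$ lies in some $\nerve\cD'$, which proves the claim.
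\end{proof}

For a finite set $S$ of positive integers let $L_S\subseteq G_\infty$ be the subgroup of those $g$ with $g\iota_S=\iota_S$, where the target of $\iota_S$ is taken sufficiently large. We have $gL_Sg^{-1}=L_{\bar gS}$, and $L_{\bld n}$ fixes the image of $X(\bld n)$ in $X(\infty)$.

\begin{lemma}\label{lem:support}
If $\xi\in X(\infty)$ is fixed by $L_S$ and $L_T$, then it is fixed by $L_{S\cap T}$.
\end{lemma}
\begin{proof}
After translating by an element of $G_\infty$, we may assume that $S=\bld s$ and $S\cup T=\bld s\sqcup\bld b$. Put $U=S\cap T$, so that $\iota_T=\iota_U\sqcup\id_{\bld b}$. Represent $g\in L_U$ in $G_n$ with $n\geq s+b$, and consider the morphisms $\alpha=g\iota$ and $\beta=\iota$ from $\bld s$ to $\bld n$. They satisfy $\alpha\iota_U=\beta\iota_U$. Choose $g',g''\in G_{n+b}$ with $g'\iota=\alpha\sqcup\id_{\bld b}$ and $g''\iota=\beta\sqcup\id_{\bld b}$. Then
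\[
g\iota_S=g'\iota_S,\qquad g'\iota_T=g''\iota_T,\qquad g''\iota_S=\iota_S,
\]
and therefore $g\xi=g'\xi=g''\xi=\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one-type}]
By Lemma~\ref{lem:support}, each $\xi\in X(\infty)$ has a \emph{support}, the least $S$ such that $L_S$ fixes $\xi$. The support of $g\xi$ is then $\bar gS$. Let $Y(\bld n)$ be the set of elements with support contained in $\bld n$, that is, those fixed by $L_{\bld n}$. The rule $(h\iota)\xi=h\xi$ is well defined and makes $Y$ a $\cK$-set with injective structure maps. The canonical map $X\to Y$ is a $\cK$-equivalence by Lemma~\ref{lem:stable}.

Let $\cH\subseteq\Gr Y$ be the full subcategory of those $(\bld m,\eta)$ for which $\eta$ has support $\bld m$. Morphisms of $\Gr Y$ preserve the size of the support, so $\cH$ is a groupoid. Given $(\bld n,\xi)$ with support $S$, write $\iota_S=h\iota$ and put $\eta=h^{-1}\xi$. Then $\iota_S\colon(|S|,\eta)\to(\bld n,\xi)$ is a morphism with source in $\cH$. Any other such morphism has image $S$, so it factors uniquely through this one, because $Y(\iota_S)$ is injective. Hence the inclusion of $\cH$ has a right adjoint. It follows that $\nerve\Gr X\simeq\nerve\cH$ is a $1$-type, as required.
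\end{proof}

\section{$\cK$-categories and strict commutativity}\label{sec:K-categories}
In this section $\sG$ is any discrete group operad. We prove the following result, which is Theorem~\ref{thm:main-2} when $\sG=\Br$.

\begin{theorem}\label{thm:categories}
There are a functor $\Phi\colon\alg{\sG}{\Cat}\to\cC(\Cat^{\cK})$, a natural weak equivalence of $\sG$-algebras $\Gr\Phi(\cA)\to\cA$, and a chain of natural $\cK$-equivalences of commutative monoids
\[
A\longleftarrow A'\longrightarrow\Psi(A)\longleftarrow\Phi(\Gr A).
\]
All of these are also natural with respect to maps of group operads.
\end{theorem}

\subsection{A general rectification construction}
Let $O$ be a commutative $\cK$-set monoid, $\cA$ a $\sG$-algebra, and $\phi\colon\Gr O\to\cA$ a map of $\sG$-algebras taking all morphisms to isomorphisms. For $x\in O(\bld m)$ and $\alpha\colon\bld m\to\bld n$ we write $\phi_{\alpha,x}\colon\phi(x)\to\phi(\alpha x)$ for the resulting isomorphism. Define $\Gamma(\phi)(\bld n)$ to be the category with object set $O(\bld n)$ in which a morphism $x\to y$ is a morphism $\phi(x)\to\phi(y)$ of $\cA$. We let $\cK$ act on morphisms, and we multiply morphisms, by the formulas
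\[
\alpha f=\phi_{\alpha,y}\circ f\circ\phi_{\alpha,x}^{-1},\qquad f\cdot f'=f\otimes f'.
\]

\begin{lemma}\label{lem:Gamma}
This makes $\Gamma(\phi)$ a commutative $\cK$-category monoid, and $\phi$ extends to a map of $\sG$-algebras
\[
\hat\phi\colon\Gr\Gamma(\phi)\to\cA,\qquad(\alpha,f)\mapsto f\circ\phi_{\alpha,x}.
\]
Suppose that $O(\bld n)\to\ob\cA$ is surjective for all $n\geq1$. Then the morphisms of $\cK_+$ act on $\Gamma(\phi)$ by equivalences of categories, and $\hat\phi$ is a weak equivalence.
\end{lemma}
\begin{proof}
Since $\phi$ is a functor, $\Gamma(\phi)$ is a $\cK$-category and $\hat\phi$ is a functor. Since $\phi$ is strict monoidal, the multiplication is natural, associative and unital, and $\hat\phi$ is strict monoidal. Finally, $\phi$ takes the morphism $g\cab{m_1,\dots,m_k}$ out of $x_1\cdots x_k$ to $g_*$. By naturality of $g_*$ we get
\[
g\cab{m_1,\dots,m_k}(f_1\cdots f_k)=g_*\circ(f_1\otimes\dots\otimes f_k)\circ g_*^{-1}=f_{\bar g^{-1}(1)}\cdots f_{\bar g^{-1}(k)}.
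\]
So $\Gamma(\phi)$ is commutative and $\hat\phi$ is a map of $\sG$-algebras.

Under the last hypothesis the composite $\Gamma(\phi)(\bld n)\to\Gr\Gamma(\phi)\to\cA$ is an equivalence of categories for $n\geq1$. These equivalences commute with the action of $\cK_+$ up to the natural isomorphisms $\phi_{\alpha,x}$, so $\cK_+$ acts by equivalences. The first functor in the composite is then a weak equivalence by Lemma~\ref{lem:positive} and \eqref{eq:Thomason}. Hence so is $\hat\phi$.
\end{proof}

Now let $u\colon1\to e$ be a morphism out of the unit of a $\sG$-algebra $\cA$. Define a $\cK$-set by $T_e(\bld n)=(\ob\cA)^n$, where $\alpha$ moves the $i$th entry to position $\bar\alpha(i)$ and puts $e$ in the remaining positions. It is a commutative monoid under concatenation. For $\mu$ in $\cM$, let $\mu_*$ be the tensor product of identities at the positions in the image of $\mu$ and of copies of $u$ at the other positions.

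\begin{lemma}\label{lem:tuples}
The formulas $(a_1,\dots,a_n)\mapsto a_1\otimes\dots\otimes a_n$ and $\mu g\mapsto\mu_*g_*$ define a map of $\sG$-algebras $\tau_u\colon\Gr T_e\to\cA$.
\end{lemma}
\begin{proof}
The formulas respect composition in $\cM$, and in $\cG$ by (G1). It remains to check that $h_*\mu_*=({}^h\mu)_*(h|_\mu)_*$. By naturality, $h_*\mu_*$ is the composite of $({}^h\mu)_*$ with the value of $h_*$ on the tuple having units outside the image of $\mu$. That value is $(h|_\mu)_*$ by (G3). The functor $\tau_u$ is strict monoidal by (G2), and it preserves the morphisms $g_*$ by (G3).
\end{proof}

Taking $u$ to be the identity, we define $\Phi(\cA)=\Gamma(\tau_{\id})$. For $\sG=\Br$ this is the functor of \cite[Section~4]{SS}.

\subsection{Partitions into blocks}\label{subsec:blocks}
We apply Lemma~\ref{lem:tuples} to the $\sG$-algebra $\cK$ and the morphism $u\colon\bld0\to\bld e$, where $e$ is $0$ or $1$. An element of $T_e(\bld m)$ is a tuple $k=(k_1,\dots,k_m)$ of natural numbers, and we write $|k|$ for the object $\bld k_1\sqcup\dots\sqcup\bld k_m$. For $\alpha\colon\bld m\to\bld n$ the functor $\tau_u$ gives a morphism
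\[
\alpha\cab{k}_e\colon|k|\to|\alpha k|.
\]
Thus the strands of $\alpha$ are cabled according to $k$, and each point missed by $\alpha$ is replaced by $e$ points. We note that
\begin{equation}\label{eq:two-cablings}
(\mu g)\cab{k}_0=g\cab{k}\qquad\text{and}\qquad\alpha\cab{1,\dots,1}_1=\alpha.
\end{equation}

Let $A$ be a commutative $\cK$-category monoid. Let $O_e(\bld n)$ be the set of pairs $(k,x)$ with $k\in T_e(\bld n)$ and $x\in\ob A(|k|)$, and put
\[
\alpha(k,x)=(\alpha k,\alpha\cab{k}_e\,x),\qquad(k,x)(l,y)=((k,l),xy).
\]
Then $\Gr O_e$ is the pullback of the maps of $\sG$-algebras $\tau_u\colon\Gr T_e\to\cK$ and $\Gr\ob A\to\cK$. Consequently $O_e$ is a commutative $\cK$-set monoid, and there is a map of $\sG$-algebras
\[
\psi_e\colon\Gr O_e\to\Gr A,\qquad(k,x)\mapsto(|k|,x),\quad\alpha\mapsto(\alpha\cab{k}_e,\id).
\]
The tuples $(k_1,0,\dots,0)$ show that $O_e(\bld n)\to\ob\Gr A$ is surjective for $n\geq1$. By \eqref{eq:two-cablings} the functor $\psi_0$ takes all morphisms to isomorphisms, and we define $\Psi(A)=\Gamma(\psi_0)$. The functor $\psi_1$ will be used in Section~\ref{sec:monoids}.

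Identify a subset $S\subseteq\bld n$ with its characteristic function in $T_0(\bld n)$. The composition law of $\cK$ gives
\begin{equation}\label{eq:subset}
\alpha\circ\iota_S=\iota_{\bar\alpha S}\circ\alpha\cab{S}_0.
\end{equation}
Let $A'(\bld n)\subseteq\Psi(A)(\bld n)$ be the subcategory whose objects are the pairs $(S,x)$, and whose morphisms $(S,x)\to(T,y)$ are those $(\beta,s)\colon(|S|,x)\to(|T|,y)$ for which $\iota_T\beta=\iota_S$. This is a smaller version of the bar resolution in \cite[Section~4.1]{SS}.

\begin{lemma}\label{lem:subsets}
The categories $A'(\bld n)$ form a submonoid of $\Psi(A)$. The formulas $\ev(S,x)=\iota_Sx$ and $\ev(\beta,s)=\iota_Ts$ define a map of monoids $\ev\colon A'\to A$. Both $\ev$ and the inclusion $A'\to\Psi(A)$ are $\cK$-equivalences.
\end{lemma}
\begin{proof}
The subcategories are closed under multiplication because $\iota_{S\sqcup S'}=\iota_S\sqcup\iota_{S'}$, and $\ev$ is multiplicative for the same reason. A morphism $\alpha$ of $\cK$ takes $(\beta,s)$ to
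\[
\big(\alpha\cab{T}_0\circ\beta\circ\alpha\cab{S}_0^{-1},\ \alpha\cab{T}_0\,s\big).
\]
By \eqref{eq:subset} this lies in $A'$ and is mapped by $\ev$ to $\alpha\iota_Ts$. The same equation shows that $\ev$ commutes with $\alpha$ on objects. This proves the first two claims.

At level $\bld n$ the functor $\ev$ has the section $x\mapsto(\bld n,x)$. The morphisms $(\iota_S,\id)\colon(S,x)\to(\bld n,\iota_Sx)$ form a natural transformation from the identity to the other composite. Thus $\ev$ is a levelwise weak equivalence, and hence a $\cK$-equivalence by \eqref{eq:Thomason}.

The composite of $\Gr A'\to\Gr\Psi(A)$ with $\hat\psi_0$ takes $(\bld n,(S,x))$ to $(|S|,x)$, whereas $\Gr\ev$ takes it to $(\bld n,\iota_Sx)$. The morphisms $(\iota_S,\id)$ of $\Gr A$ form a natural transformation between these functors. Indeed, naturality for the morphisms $(\alpha,\id)$ is \eqref{eq:subset}, and naturality for morphisms within a level is the condition $\iota_T\beta=\iota_S$. So the composite is a weak equivalence. Since $\hat\psi_0$ is a weak equivalence by Lemma~\ref{lem:Gamma}, the inclusion is a $\cK$-equivalence.
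\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
Lemma~\ref{lem:Gamma} provides the weak equivalence $\hat\tau_{\id}\colon\Gr\Phi(\cA)\to\cA$, and Lemma~\ref{lem:subsets} provides the first two maps in the chain. We define the third on objects by
\[
\big((\bld k_1,x_1),\dots,(\bld k_n,x_n)\big)\mapsto\big((k_1,\dots,k_n),\,x_1\cdots x_n\big).
\]
This is multiplicative. It commutes with the action of $\cM$, which inserts units, and it commutes with the action of $\cG$ by the commutativity \eqref{eq:commutative} of $A$. Its composite with $\psi_0$ is $\tau_{\id}$. It therefore extends, by the identity on morphism sets, to a map of monoids $\Phi(\Gr A)\to\Psi(A)$ which is compatible with the weak equivalences $\hat\tau_{\id}$ and $\hat\psi_0$ to $\Gr A$. Hence it is a $\cK$-equivalence. All the formulas involve only the structure of the group operad, which gives the last statement.
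\end{proof}

\section{Commutative $\cK$-space monoids}\label{sec:monoids}
We now allow $\sG$ to be simplicial and apply the previous section in each simplicial degree.

\begin{theorem}\label{thm:spaces}
For every simplicial group operad $\sG$, the functor
\[
(-)_{h\cK}\colon\cC(\cS^{\cK})\to\alg{D\sG}{\cS}
\]
is a homotopy equivalence.
\end{theorem}
\begin{proof}
The functor is the composite
\[
\cC(\cS^{\cK})\xrightarrow{\ \delta\ }\cC(\sCat^{\cK})\xrightarrow{\ \int\ }\alg{\sG}{\sCat}\xrightarrow{\ D\ }\alg{D\sG}{\cS}.
\]
The last functor is a homotopy equivalence by Proposition~\ref{prop:diagonal}. The constructions in Theorem~\ref{thm:categories} are natural in the group operad, so they can be applied degreewise. They show that the middle functor is a homotopy equivalence with inverse $\Phi$.

For the first functor we use the natural weak equivalences $\delta D\to W\leftarrow\id$ of Lemma~\ref{lem:W}. A commutative monoid in $\sCat^{\cK}$ is described by maps and commutative diagrams involving finite products of its levels and of the objects $\delta\cK(\bld m,\bld n)$. The functors $D$ and $W$ preserve products, and the two transformations are identities on objects of the form $\delta K$. So levelwise application of $D$ and $W$ preserves commutative monoids, and $\delta DA\to WA\leftarrow A$ are levelwise weak equivalences of commutative monoids. By \eqref{eq:Thomason} they are $\cK$-equivalences, and $D$ preserves $\cK$-equivalences. Since $D\delta=\id$, the functor $D$ is a homotopy inverse of $\delta$.
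\end{proof}

The proofs of \cite[Propositions~4.12 and~5.8]{SS} show that $\Gr\colon\alg{\Br}{\Cat^{\B}}\to\alg{\Br}{\Cat}$ and $(-)_{h\B}\colon\alg{\nerve\Br}{\cS^{\B}}\to\alg{\nerve\Br}{\cS}$ are homotopy equivalences. The two out of three property now sharpens the rectification statements of that paper as follows.

\begin{corollary}
The inclusions $\cC(\Cat^{\B})\to\alg{\Br}{\Cat^{\B}}$ and $\cC(\cS^{\B})\to\alg{\nerve\Br}{\cS^{\B}}$ are homotopy equivalences.\qed
\end{corollary}

\subsection{Model structures}
For connected group operads the comparison can be expressed in terms of model categories.

\begin{theorem}\label{thm:model}
Let $\sG$ be a connected simplicial group operad. The categories of monoids and of commutative monoids in $\cS^{\cK}$ have combinatorial simplicial model structures whose weak equivalences and fibrations are created by the positive model structure. The model category $\cC(\cS^{\cK})$ is related to $\alg{D\sG}{\cS}$ by a chain of Quillen equivalences.
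\end{theorem}

The main point is to construct fibrant replacements before the model structure is known to exist.

\begin{lemma}\label{lem:fibrant}
Let $\sG$ be connected. Every monoid $A$ in $\cS^{\cK}$ admits a natural $\cK$-equivalence of monoids $A\to RA$ with $RA$ positive fibrant. If $A$ is commutative, then so is $RA$.
\end{lemma}
\begin{proof}
Suppose first that $A$ is commutative. In each simplicial degree consider the composite
\[
\rho\colon\Gr O_1\xrightarrow{\psi_1}\Gr A\to\Pi\Gr A,
\]
with $\psi_1$ as in Section~\ref{subsec:blocks}. Since $\Pi$ preserves finite products and fixes groupoids, this is a map of $\sG$-algebras. Its target is a groupoid, so Lemma~\ref{lem:Gamma} applies. We obtain a commutative monoid $\Gamma(\rho)$ in $\sCat^{\cK}$ such that $D\Gamma(\rho)$ is positively constant and $\hat\rho$ is a degreewise weak equivalence.

By \eqref{eq:two-cablings}, the rule $x\mapsto((1,\dots,1),x)$ defines a map of monoids $A\to O_1$, and hence $\delta A\to\Gamma(\rho)$. In each degree the composite
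\[
\Gr A\to\Gr\Gamma(\rho)\xrightarrow{\ \hat\rho\ }\Pi\Gr A
\]
is the canonical functor, which is a weak equivalence by Proposition~\ref{prop:one-type}. Using \eqref{eq:Thomason} we conclude that $A\to D\Gamma(\rho)$ is a $\cK$-equivalence. Define $RA$ by applying $\Sing|-|$ levelwise to $D\Gamma(\rho)$. This functor preserves finite products and receives a natural weak equivalence from the identity, so $RA$ has the required properties.

If $A$ is only a monoid, the same formulas apply with strict monoidal categories in place of $\sG$-algebras for $\Gr A$ and $\Gr O_1$. The commutativity of $A$ was used only to prove that of $O_1$ and $\Gamma(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Both categories are many-sorted varieties of algebras, with one sort for each level and simplicial degree. So they are locally presentable, and the forgetful functors to $\cS^{\cK}$ are right adjoints. For a simplicial set $K$, the levelwise cotensor $A^K$ is again a monoid, and it is commutative if $A$ is. For fibrant $A$ the factorization $A\to A^{\Delta^1}\to A\times A$ is a path object, because the positive model structure is simplicial. Together with Lemma~\ref{lem:fibrant}, this verifies the hypotheses of the transfer theorem in Section~\ref{subsec:transfer}.

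The functors $(-)^K$ are accessible and preserve limits, so they have left adjoints. The simplicial model category axiom, in its form for cotensors, is inherited from $\cS^{\cK}$. The last statement follows from Theorem~\ref{thm:spaces} and the criterion in Section~\ref{subsec:transfer}.
\end{proof}

\section{Group operads and $E_n$ spaces}\label{sec:En}
It remains to determine which operads have the form $D\sG$. An operad is \emph{$\Sigma$-free} if $\Sigma_k$ acts freely on its $k$th term for all $k$. The operad $D\sG$ is $\Sigma$-free, and its vertices form the operad $\sA$. If $G_1$ is trivial, then $D\sG(0)$ and $D\sG(1)$ are points. We show that there are no further restrictions.

\begin{theorem}\label{thm:realization}
Let $\sP$ be a $\Sigma$-free operad in $\cS$ with $\sP(0)=\sP(1)=*$. Suppose that there is an operad map $\sA\to\sP$ such that each $\Sigma_k\to\pi_0\sP(k)$ is surjective. Then there is a simplicial group operad $\sG$ such that $D\sG$ is related to $\sP$ by a chain of weak equivalences of $\Sigma$-free operads.
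\end{theorem}

\subsection{Operads generated by edges}
Let $\Op$ be the category of operads $\sP$ in $\cS$ under $\sA$ with $\sP(0)=\sP(1)=*$. It is a many-sorted variety. By Section~\ref{subsec:transfer}, applied with $\Sing|-|$ and $(-)^{\Delta^1}$, it has a model structure in which weak equivalences and fibrations are defined in each arity.

An \emph{edge set} is a set $E$ with an integer $k_e\geq2$ and a permutation $\sigma_e\in\Sigma_{k_e}$ for each $e\in E$. Let $\sF(E)$ be the object of $\Op$ such that a map $\sF(E)\to\sP$ is a choice, for each $e$, of a $1$-simplex of $\sP(k_e)$ from $1_{k_e}$ to $\sigma_e$. Such choices lift along acyclic fibrations, so $\sF(E)$ is cofibrant. Also $\sF(E)\amalg\sF(E')=\sF(E\amalg E')$.

\begin{proposition}\label{prop:aspherical}
Each space $\sF(E)(k)$ is a $1$-type with vertex set $\Sigma_k$.
\end{proposition}

We first remove the nullary operation, as in Fresse's theory of $\Lambda$-operads \cite{Fre}. Let $\sP_+$ be obtained from $\sP$ by replacing $\sP(0)$ with the empty set. Let $\Op_+$ be the category of operads $\sQ$ under $\sA_+$ with $\sQ(0)=\emptyset$ and $\sQ(1)=*$. Define $\sF_+(E)$ in $\Op_+$ by the same universal property as $\sF(E)$.

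\begin{lemma}\label{lem:nonunital}
For each edge set $E$ there is an edge set $E'$ with $\sF(E)_+\cong\sF_+(E')$.
\end{lemma}
\begin{proof}
We index operads by finite sets. For $\sQ$ in $\Op_+$ put $\sQ^\sharp(I)=\prod_{\emptyset\neq T\subseteq I}\sQ(T)$. For $x\in\sQ^\sharp(I)$, $i\in I$ and $y\in\sQ^\sharp(J)$ define
\[
(x\circ_iy)_T=
\begin{cases}
x_T&\text{if }T\cap J=\emptyset,\\
x_{(T\setminus J)\cup\{i\}}\circ_iy_{T\cap J}&\text{otherwise.}
\end{cases}
\]
The $T$-component of an iterated composite along a tree is the composite in $\sQ$ along the subtree spanned by the root and the leaves in $T$. So $\sQ^\sharp$ is an operad, and it is a point in arities $0$ and $1$.

For $\sP$ in $\Op$ and $x\in\sP(I)$, let $x|_T\in\sP(T)$ be obtained by inserting the nullary operation outside $T$. The operad axioms show that the restrictions of $x\circ_iy$ are given by the displayed formula. Hence an operad map $f\colon\sP_+\to\sQ$ gives an operad map $x\mapsto(f(x|_T))_T$ from $\sP$ to $\sQ^\sharp$. Conversely, an operad map to $\sQ^\sharp$ commutes with restrictions. It therefore arises in this way from a unique $f$, namely its component at $T=I$. Taking $\sP=\sA$ makes $\sQ^\sharp$ an object of $\Op$, and then $(-)^\sharp$ is right adjoint to $(-)_+$.

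A map $\sF(E)_+\to\sQ$ is thus a choice of a $1$-simplex in $\sQ(T)$ for each $e\in E$ and each $T\subseteq\bld k_e$ with $|T|\geq2$, going from $1_{k_e}|_T$ to $\sigma_e|_T$. We take $E'$ to be the set of these pairs $(e,T)$.
\end{proof}

The complexes in the next proof resemble those used for diagram groups by Farley \cite{Far} and for cactus groups by Davis, Januszkiewicz and Scott \cite{DJS}, and we use the same criterion. A finite complex of Euclidean cubes is nonpositively curved if the link of each vertex is a flag simplicial complex \cite[Theorem~II.5.20]{BH}. Its components are then aspherical \cite[Theorem~II.4.1]{BH}. The cubes need not be embedded.

\begin{proof}[Proof of Proposition~\ref{prop:aspherical}]
By Lemma~\ref{lem:nonunital} it suffices to treat $Q=\sF_+(E)(k)$ for $k\geq2$. Passing to a filtered colimit, we may assume that $E$ is finite.

In simplicial degree $p$ the operad $\sF_+(E)$ is obtained from $\sA_+$ by freely adjoining an operation $(e,t)$ of arity $k_e$ for each $e\in E$ and each nonconstant $t\colon[p]\to[1]$. A $p$-simplex of $Q$ is therefore a planar rooted tree of the following kind. Its leaves are labelled bijectively by $\bld k$. Each node is either a \emph{product node} with at least two inputs, or a \emph{special node} with a label $(e,t)$ and $k_e$ inputs. No two product nodes are adjacent.

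Forgetting the $t$'s gives the \emph{shape} of the simplex. There are finitely many shapes, since all nodes have at least two inputs. A shape with set $V$ of special nodes defines a map $(\Delta^1)^V\to Q$, which takes the simplices outside the boundary bijectively to the simplices of that shape. Its restriction to a face is the map defined by another shape. Namely, setting a coordinate equal to $0$ or $1$ turns a special node into a product node, with the inputs reordered by $\sigma_e$ in the second case, and adjacent product nodes are then merged. So $|Q|$ is a finite cube complex with one cube for each shape. Its vertices are the orderings of $\bld k$.

Fix a vertex $w$, viewed as a word of length $k$. A \emph{move} in $w$ consists of $e\in E$, $\epsilon\in\{0,1\}$, and a sequence of $k_e$ consecutive nonempty intervals of $w$. We call these intervals the \emph{blocks} of the move and their union its \emph{span}. Two moves are \emph{compatible} if their spans are disjoint, or if the span of one lies in a block of the other. Since $k_e\geq2$, compatible moves have different spans.

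The simplices of the link of $w$ correspond to the corners at $w$ of the cubes of positive dimension. A corner is a shape together with a function $\epsilon\colon V\to\{0,1\}$. Reorder the inputs by $\sigma_e$ at each special node with $\epsilon=1$. This identifies the corners at $w$ with the trees as above whose special nodes have labels $(e,\epsilon)$ and whose leaves spell $w$. Each special node determines a move, whose blocks are the sets of leaves above its inputs. These moves are pairwise compatible, and passing to a face of the corner deletes some of them.

We claim that every nonempty set of pairwise compatible moves comes from exactly one tree. Consider the family of intervals consisting of $w$, its single letters, and all spans and blocks of the moves. Any two members are nested or disjoint, so the family defines a planar tree whose nodes are the members of length at least two. By compatibility, the maximal proper members contained in a span are its blocks. We make each span a special node with the label of its move, and we make the other nodes product nodes. Each product node is either the root or a block, so no two of them are adjacent. This proves existence. Conversely, in any tree giving these moves, a product node is the root or an input of a special node. The sets of leaves above its nodes are thus the members of length at least two in our family, and this proves uniqueness.

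The link of $w$ is therefore the simplicial complex whose vertices are the moves and whose simplices are the sets of pairwise compatible moves. This is a flag complex, so $Q$ is a $1$-type.
\end{proof}

\subsection{Resolutions}
Call an object of $\Op$ \emph{weakly free} if it is cofibrant and weakly equivalent in $\Op$ to some $\sF(E)$. By Proposition~\ref{prop:aspherical}, its $k$th space is a $1$-type in which $\Sigma_k$ meets every component. We resolve by such objects using the usual inductive construction of a hypercover.

\begin{lemma}\label{lem:resolution}
Let $\sP$ be a fibrant object of $\Op$ such that each $\Sigma_k\to\pi_0\sP(k)$ is surjective. There is a simplicial object $\sX_\bullet$ in $\Op/\sP$ such that each $\sX_p$ is weakly free and $\operatorname{diag}\sX_\bullet\to\sP$ is a weak equivalence.
\end{lemma}
\begin{proof}
Call a map \emph{elementary} if it is a finite composite of acyclic cofibrations and of inclusions $\sX\to\sX\amalg\sF(E)$. Elementary maps are closed under cobase change. If the source of such a map is weakly free, then so is the target, because coproducts preserve weak equivalences between cofibrant objects. Call a map a \emph{cover} if in each arity it is a Kan fibration with nonempty connected fibres. Covers are closed under base change and composition, and they induce bijections on $\pi_0$.

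We construct $\sX_p$ inductively by factoring the canonical map $L_p\to M_p$ from the latching object to the matching object in $\Op/\sP$, see \cite[Section~15.2]{Hir}. Here $L_0=\sA$ and $M_0=\sP$. We shall arrange that $L_p\to\sX_p$ is elementary and that $\sX_p\to M_p$ is a cover.

Assume this in degrees $q<p$. The map $\sA\to L_p$ is a finite composite of cobase changes of the maps $L_q\to\sX_q$, one for each nonidentity surjection $[p]\to[q]$. So $L_p$ is weakly free. Dually, $M_p\to\sP$ is a finite composite of base changes of the maps $\sX_q\to M_q$, one for each proper face of $\Delta^p$. So $M_p$ is fibrant and $\Sigma_k$ meets every component of $M_p(k)$.

Let $E$ consist of all triples $(k,\sigma,x)$ with $k\geq2$, $\sigma\in\Sigma_k$, and $x$ a $1$-simplex of $M_p(k)$ from $1_k$ to $\sigma$. Factor the resulting map as
\[
L_p\amalg\sF(E)\to\sX_p\to M_p,
\]
an acyclic cofibration followed by a fibration. Then $L_p\to\sX_p$ is elementary, so $\sX_p$ is weakly free. Since $M_p(k)$ is a Kan complex, the choice of $E$ and equivariance show that each morphism of $\Pi M_p(k)$ between elements of $\Sigma_k$ lifts to a morphism of $\Pi\sX_p(k)$ between the same elements. As $\Sigma_k$ meets all components of both spaces, $\sX_p(k)\to M_p(k)$ is bijective on $\pi_0$ and surjective on all fundamental groups. Its fibres are therefore nonempty and connected. This completes the induction.

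A Kan fibration which is surjective on vertices is surjective in every degree. Thus for fixed $k$ and $q$ the maps $\sX_p(k)_q\to M_p(k)_q$ are surjective for all $p$. This says that the simplicial set $\sX_\bullet(k)_q$ maps to the constant simplicial set $\sP(k)_q$ by an acyclic fibration. Taking diagonals gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Replacing $\sP$ by $\Sing|\sP|$, we may assume that it is fibrant. Choose $\sX_\bullet$ as in Lemma~\ref{lem:resolution}. Each $\sX_p$ is $\Sigma$-free, since it maps to $\sP$, and in particular $\Sigma_k$ embeds in $\sX_p(k)$. As $\Pi$ preserves finite products, $\Pi\sX_p$ is an operad in groupoids. Let $\sG_p(k)$ be the full subgroupoid of $\Pi\sX_p(k)$ on the objects $\Sigma_k$. These groupoids form a simplicial group operad $\sG$. Since $\sX_p$ is weakly free, the maps $\sX_p\to\nerve\Pi\sX_p\leftarrow\nerve\sG_p$ are weak equivalences. We obtain weak equivalences of $\Sigma$-free operads
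\[
\sP\longleftarrow\operatorname{diag}\sX_\bullet\longrightarrow\operatorname{diag}\nerve\Pi\sX_\bullet\longleftarrow D\sG.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
For $n=1,2,\infty$ we take the group operads of Example~\ref{ex:classical}. For the remaining $n$, let $\sM_n$ be the operad in $\Cat$ governing $n$-fold monoidal categories. Its nerve is an $E_n$ operad \cite[Theorem~3.14]{BFSV}. It is $\Sigma$-free, it is a point in arities $0$ and $1$, and the first monoidal product defines a map $\sA\to\nerve\sM_n$. Its spaces are connected since $n\geq2$. Theorem~\ref{thm:realization} therefore gives a connected simplicial group operad $\sG$ for which $D\sG$ is an $E_n$ operad. Let $\B_n$ be its category of $\sG$-injections, and apply Theorems~\ref{thm:spaces} and~\ref{thm:model}.
\end{proof}

The classifying space of the automorphism group $G_k$ of $\bld k$ in $\B_n$ is $D\sG(k)/\Sigma_k$, which is equivalent to the space of unordered configurations of $k$ points in $\mathbb R^n$. In this sense $\B_n$ is a category of injections braided in $\mathbb R^n$.

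\appendix
\section{Homotopy equivalences of categories of algebras}\label{app}
Let $F\colon\cD\to\cE$ be a functor preserving weak equivalences, where both classes of weak equivalences have the two out of three property. Following Barwick and Kan \cite{BK}, we call $F$ a \emph{homotopy equivalence} if there is a functor $F'\colon\cE\to\cD$ preserving weak equivalences such that $FF'$ and $F'F$ are related to the identities by finite chains of natural weak equivalences. Homotopy equivalences satisfy two out of three and are invariant under natural weak equivalence. They induce equivalences of the associated $\infty$-categories, since natural weak equivalences become invertible there. By \cite[Proposition~A.1]{SS} the ordinary localization of $\cD$ exists if that of $\cE$ does, and the two are then equivalent.

\subsection{Two results on model categories}\label{subsec:transfer}
We use the following transfer theorem, which rests on Quillen's path object argument \cite[Sections~2.5 and~2.6]{BM}. Let $U\colon\cD\to\cE$ be a right adjoint from a locally presentable category to a cofibrantly generated model category. Call a map of $\cD$ a weak equivalence or a fibration if its image under $U$ is one. If $\cD$ has a fibrant replacement functor and functorial path objects for fibrant objects, then these classes define a cofibrantly generated model structure. For instance, the algebras over an operad in $\cS$ form a combinatorial simplicial model category in this way.

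We also use that two combinatorial simplicial model categories with equivalent associated $\infty$-categories are related by a chain of Quillen equivalences \cite[Remark~A.3.7.7]{Lur}.

\subsection{Algebras in simplicial categories}
For operads which are constant in the simplicial direction, the next result is due to Fiedorowicz and Vogt \cite{FV}. We need it for simplicial operads as well.

\begin{proposition}\label{prop:diagonal}
For a $\Sigma$-free operad $\sM$ in $\sCat$, the functor $D\colon\alg{\sM}{\sCat}\to\alg{D\sM}{\cS}$ is a homotopy equivalence.
\end{proposition}

The proof uses two lemmas. For $X$ in $\sCat$, let $(WX)_p$ be the functor category $\Fun([p],X_p)$, with simplicial operators acting on both variables. The inclusions of the objects and of the constant functors define natural maps $o\colon\delta DX\to WX$ and $c\colon X\to WX$. The functor $W$ preserves products. For $X=\delta K$ we have $WX=X$, and both maps are identities.

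\begin{lemma}\label{lem:W}
The maps $o$ and $c$ are weak equivalences.
\end{lemma}
\begin{proof}
The space $DWX$ is the diagonal of the trisimplicial set whose $(p,q,r)$-simplices are the functors $[p]\times[q]\to X_r$. The map $Dc$ is induced by the inclusion of the functors which are constant in the first variable. For fixed $p$ and $r$ this inclusion is the nerve of $X_r\to\Fun([p],X_r)$, a functor with an adjoint. So $Dc$ is a weak equivalence. The same argument with $p$ and $q$ interchanged applies to $Do$.
\end{proof}

\begin{lemma}\label{lem:change}
If $f\colon\sP\to\sQ$ is a weak equivalence of $\Sigma$-free operads in $\sCat$, then $f^*\colon\alg{\sQ}{\sCat}\to\alg{\sP}{\sCat}$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
We use May's bar construction \cite{May}. Let $\mathbb P$ and $\mathbb Q$ be the associated monads. The nerve commutes with quotients by free group actions, so $D\mathbb PX=\coprod_kD\sP(k)\times_{\Sigma_k}(DX)^k$, and likewise for $\mathbb Q$. Hence $\mathbb PX\to\mathbb QX$ is a weak equivalence for all $X$. Let $B(\sQ,\sP,X)$ be the diagonal of the simplicial $\sQ$-algebra $[q]\mapsto\mathbb Q\mathbb P^qX$. There are natural maps of algebras
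\[
X\leftarrow B(\sP,\sP,X)\to f^*B(\sQ,\sP,X),\qquad B(\sQ,\sP,f^*Y)\to Y.
\]
The first is a weak equivalence by the extra degeneracy, and the second is one in each degree $q$. By two out of three, the third is a weak equivalence and $B(\sQ,\sP,-)$ preserves weak equivalences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
The maps $o\colon\delta D\sM\to W\sM$ and $c\colon\sM\to W\sM$ are weak equivalences of $\Sigma$-free operads, so $o^*$ and $c^*$ are homotopy equivalences. For an $\sM$-algebra $X$ we have natural weak equivalences of algebras $X\to c^*WX$ and $\delta DX\to o^*WX$. The first shows that $W\colon\alg{\sM}{\sCat}\to\alg{W\sM}{\sCat}$ is a homotopy equivalence. The second then shows the same for $\delta D\colon\alg{\sM}{\sCat}\to\alg{\delta D\sM}{\sCat}$.

Finally, $\delta\colon\alg{D\sM}{\cS}\to\alg{\delta D\sM}{\sCat}$ is a homotopy equivalence with inverse $D$. Indeed, $W\delta D\sM=\delta D\sM$, so $\delta DY\to WY\leftarrow Y$ are maps of $\delta D\sM$-algebras for every such algebra $Y$. The result follows by two out of three.
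\end{proof}

\end{document}
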